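# Triangulation independence of state sums with defects: a proof by bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meusburger defined a Turaev–Viro–Barrett–Westbury state sum for 3-manifolds with surface, line and point defects, and proved that it does not depend on the triangulation of the interior. We give a short proof of the full theorem. It uses one move, cutting a cell in two. Invariance under this move is linear algebra, and cutting by hyperplanes shows that the move suffices. We need neither Pachner's nor Alexander's theorem on moves, and we do not assume the case without defects.

## 1. Introduction

The main result of [M], Theorem 2 of its introduction, is the following. The terms are recalled in §2.

**Theorem.** *Let $M$ be a compact oriented PL 3-manifold with defect data. Let $T$ and $T'$ be generic transversal triangulations of $M$ that coincide on $\partial M$. Then, for every labelling of the boundary edges and triangles, the state sums of $T$ and $T'$ are equal.*

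**Earlier work.** Without defects, the theorem is due to Turaev–Viro [TV] and Barrett–Westbury [BW]. Their proofs rest on Alexander's or Pachner's theorem on moves between triangulations. With defects, these moves can destroy transversality.

The proof in [M], the only one I know, overcomes this in stages. It evaluates balls containing a defect disc by induction over shellings. It builds special neighbourhoods of the defect surfaces by stellar subdivisions and compares their state sums, using Epstein's isotopy theorem. It then matches their boundaries by Pachner's shelling theorem and applies the defect-free theorem to the complement.

Carqueville and Müller [CM] construct more general defect state sums by orbifold completion of 3-categories, and state their agreement with [M] as an expectation. Farnsteiner and Schweigert [FS] construct more general vertex evaluations but do not prove independence of the cell structure.

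**What is new.** The proof is new. We write the state sum for arbitrary cell decompositions transversal to the defects (§2) and show two things.

1. Bisecting a cell does not change the sum (§3). There is one computation in each dimension, covering cells with and without defects.
2. Any two transversal triangulations are joined by bisections through transversal decompositions (§4). We first ignore transversality and cut by hyperplanes. We then restore it by thickening the defect surface.

Taking no defects gives a proof of the classical theorem as well.

Several ingredients are borrowed. Bisections were used by Oeckl [O], and by Balsam and Kirillov [BK] for state sums without defects. Kirillov [K] deduced from Alexander's theorem that they connect any two decompositions, with no transversality constraint. Cutting by hyperplanes is a classical way to construct common subdivisions. We treat boundary labels as a fixed graph on $\partial M$, as Walker [W] does. The layered diagrams of §2 are the mixed diagrams of [M].

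**What is assumed.** From [M] we take only definitions. We use elementary PL topology [RS] and three algebraic facts, all needed already to define the sum:

- the graphical calculus for pivotal 2-categories and spherical categories [BMS, TVi];
- the nonvanishing of the dimension of a spherical fusion category over $\mathbb C$ [ENO];
- Schaumann's pivotal structure on bimodule functors, stated in §2.2.

## 2. The state sum

This section restates the definitions of [M] so that they apply to cells of any shape.

### 2.1 Defect data

All spaces and maps are PL. All categories are $\mathbb C$-linear and finite semisimple. Sums over $i,j,k$ run over representatives of the simple objects.

A *trace* on a category is a family of linear maps $\theta\colon\operatorname{End}(x)\to\mathbb C$ such that $(\alpha,\beta):=\theta(\beta\alpha)=\theta(\alpha\beta)$ is a perfect pairing between $\operatorname{Hom}(x,y)$ and $\operatorname{Hom}(y,x)$. Put $\dim x=\theta(\mathrm{id}_x)$. In a sum over $\alpha$, we let $\alpha$ run through a basis and $\alpha^\vee$ through the dual basis. By Schur's lemma,

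$$\mathrm{id}_y=\sum_i\dim i\sum_{\alpha\colon i\to y}\alpha\circ\alpha^\vee .\tag{1}$$

A spherical fusion category $\mathcal C$ has a canonical trace, and $\dim\mathcal C:=\sum_i(\dim i)^2\neq0$. A *bimodule trace* on a $(\mathcal C,\mathcal D)$-bimodule category is a trace that is unchanged by partial traces over objects of $\mathcal C$ and $\mathcal D$. Thus dimensions are multiplicative for $\otimes$ and for the two actions $\rhd$ and $\lhd$.

*Defect data* on $M$ consist of a compact oriented surface $\Sigma\subset M$ with $\Sigma\cap\partial M=\partial\Sigma$, a finite directed graph $\Gamma\subset\Sigma$ meeting $\partial\Sigma$ only in univalent ends, and the following labels.

- Each region, that is, each component of $M\setminus\Sigma$, carries a spherical fusion category.
- Each component of $\Sigma\setminus\Gamma$ carries a $(\mathcal C,\mathcal D)$-bimodule category with a bimodule trace. Here $\mathcal C$ labels the positive side and $\mathcal D$ the negative side.
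- The edges of $\Gamma$ carry bimodule functors, and its interior vertices carry bimodule natural transformations.

### 2.2 Planar diagrams

Diagrams are read downwards, and functors are composed from right to left.

Let $\mathbf{Tr}$ be the 2-category of categories with trace, linear functors and natural transformations. Every functor $F$ has a left adjoint $F^*$. Transposing
$$\operatorname{Hom}(F^*n,m)\cong\operatorname{Hom}(n,Fm)$$
with respect to the trace pairings makes $F^*$ a right adjoint too. Transposition respects composites and exchanges precomposition with postcomposition. So left and right mates agree, and $\mathbf{Tr}$ is pivotal (compare [S1, CM]). By construction, *bending legs preserves the trace pairings*.

We regard an object $m\in\mathcal M$ as a functor $\mathrm{Vect}\to\mathcal M$. By the last observation, a loop labelled $m$, carrying $\phi\in\operatorname{End}(m)$ and having $\mathrm{Vect}$ outside, has value $\theta(\phi)$.

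The bimodule trace condition says that the cups and caps of $c\rhd-$ and $-\lhd d$ in $\mathbf{Tr}$ are those of $\mathcal C$ and $\mathcal D$. Schaumann's theorem [S1, Thm. 4.5; S2, Thm. 5.8] says that if $F$ is a bimodule functor between categories with bimodule traces, then so is $F^*$, and all four cups and caps are bimodule transformations.

A *layered diagram* is a superposition, in general position, of three diagrams: one for $\mathcal C$, one of bimodule functors and transformations, and one for $\mathcal D^{\mathrm{rev}}$. We read it in $\mathbf{Tr}$. Strands $c$ and $d$ stand for $c\rhd-$ and $-\lhd d$. Crossings stand for the structure isomorphisms of the bimodule categories and functors.

Crossings *sort* any row of strands into the form $c\rhd F(-\lhd d)$. The sorting isomorphism does not depend on the order of the crossings. Indeed, three mutually crossing strands lie in three different layers, and their braid relation is the hexagon axiom of a bimodule functor. We identify Hom spaces that differ by bending or sorting. Both operations preserve trace pairings.

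**Lemma 1.** *After sorting its top and bottom, a layered diagram has the same value as its three layers drawn side by side. In particular, the layers can be moved independently.*

*Proof.* Slice the diagram so that each slice contains one crossing or one vertex, counting cups and caps as vertices. A crossing becomes the identity after sorting. A vertex commutes with sorting, because the structure isomorphisms are natural and monoidal in $c$ and $d$, and the vertices of the middle layer are bimodule transformations. ∎

### 2.3 Nets

A ball $\sigma\subset M$ is *transversal* if it misses $\Sigma$, or if $\sigma\cong\tau\times[-1,1]$ for a ball $\tau$, with $\sigma\cap\Sigma=\tau\times0$ and the two halves on opposite sides of $\Sigma$.

Let $Y$ be $\partial M$ or the boundary of a transversal 3-ball $B$. Assume that $\Gamma$ meets $Y$ transversally. We always view $Y$ from outside. A *net* on $Y$ is a diagram of directed strands and coupons (vertices drawn as discs) of the following kind.

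- Off $\Sigma$, it is a diagram in the spherical category of the region.
- The curve $Y\cap\Sigma$ is part of the net. It runs down the page when the positive side is on the left. It passes through some coupons, which contain all points of $Y\cap\Gamma$. Between them it is labelled by objects of the local bimodule category.
- A coupon on this curve, with incoming strand $n$ and outgoing strand $m$, has three rows of further legs: strands on the positive side, lines of $\Gamma$, and strands on the negative side. Let $c,F,d$ be the products of these rows, with incoming legs dualised. The coupon is labelled by an element of $\operatorname{Hom}(n,c\rhd F(m\lhd d))$.

A net on $\partial B$ has a value $\langle B\rangle\in\mathbb C$. If $B$ misses $\Sigma$, this is the usual spherical evaluation.

Otherwise, let $P$ be the disc $B\cap\Sigma$, whose boundary is the equator of $\partial B$. Flatten the coupons on the equator onto it. Project both hemispheres onto $P$ by homeomorphisms fixing the equator. Together with $\Gamma\cap P$, this gives a layered diagram in $P$, which we view from the positive side. Place $P$ in the plane and label the outside by $\mathrm{Vect}$. With the equator and its coupons, we now have a closed diagram in $\mathbf{Tr}$, and $\langle B\rangle$ is its value. The projections are unique up to isotopy, so $\langle B\rangle$ is well defined by Lemma 1.

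The usual operations on diagrams preserve $\langle B\rangle$:

- composing coupons;
- fusing parallel strands into one labelled by their product ($\otimes$, $\rhd$ or $\lhd$);
- reversing a strand off $\Sigma$ and dualising its label.

Indeed, Lemma 1 lets us move the other layers out of the way, and each operation is then the same operation on the planar diagram.

### 2.4 The sum

A *decomposition* $K$ of $M$ is a finite set of balls, called cells, whose interiors partition $M$, such that $\partial M$ and the boundary of each cell are unions of cells. *Faces* are 2-cells. A cell is *interior* if it is not contained in $\partial M$. We call $K$ *transversal* if all its cells are.

Fix a net $N$ on $\partial M$. We call $K$ *generic* if:

- **(G1)** $\Gamma$ misses the edges of $K$ and crosses the interior faces transversally, away from the vertices of $\Gamma$;
- **(G2)** the coupons of $N$ lie in open faces, and its strands miss the vertices and cross the edges transversally.

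Let $K$ be transversal and generic. Direct the interior edges, those meeting $\Sigma$ towards the positive side and the others arbitrarily. A *state* $l$ labels each interior edge by a simple object. The object lies in the local bimodule category if the edge meets $\Sigma$, and in the category of its region otherwise.

Given a state, draw a net on the boundary of each 3-cell $B$ as follows.

- On faces in $\partial M$, use $N$.
- Across each interior edge $e$, draw one strand labelled $l(e)$, along $\Sigma$ if $e$ meets $\Sigma$. It runs down the page when $e$ points left.
- Across each boundary edge, draw the strands with which $N$ crosses it. They have the same labels, and the same intersection signs with the edge, as on $\partial M$.
- In each interior face, put one coupon joining all strands that enter the face.

An interior face lies on two 3-cells, which give it opposite orientations $f$ and $\bar f$. Let $V(f)$ and $V(\bar f)$ be the spaces of labels of its two coupons. These coupons are mirror images with all legs reversed. So if $V(f)=\operatorname{Hom}(x,y)$, then $V(\bar f)=\operatorname{Hom}(y,x)$. The trace pairing identifies $V(\bar f)$ with $V(f)^*$, however the legs are bent or sorted. Label the two coupons by $\alpha_f$ and $\alpha_f^\vee$, and put

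$$Z(K)=\prod_v\frac1{\dim\mathcal C_v}\;\sum_l\;\prod_e\dim l(e)\sum_{(\alpha_f)}\;\prod_B\langle B\rangle .\tag{2}$$

Here $v,e,f$ run over the interior vertices, edges and faces, and $\mathcal C_v$ labels the region containing $v$. The sum does not depend on the bases. Nor does it depend on the chosen edge directions, since reversing an edge and dualising its label changes no value, pairing or dimension.

**Comparison with [M, §4].** A triangulation $T$ is generic and transversal in the sense of [M] if (G1) holds and each tetrahedron misses $\Sigma$ or is cut by it in one triangle or quadrilateral. Its cells are then transversal as above. (If these polygons are not flat, this uses the PL Schoenflies theorem.)

Let $N$ be the dual graph of the boundary triangulation, with the given boundary labels. Then the definitions match term by term.

- The spaces $V(f)$ are the morphism spaces of [M], such as $\operatorname{Hom}(F(c\rhd m),n)$.
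- The inclusions and projections summed over in [M] are dual bases for the trace pairing.
- For a tetrahedron $B$ meeting $\Sigma$, our planar diagram is the polygon diagram of [M]. Closing the equator takes the bimodule trace, so $\langle B\rangle$ is the generalised 6j symbol. For other tetrahedra it is the ordinary 6j symbol.

Thus $Z(T)$ is the rescaled state sum $\mathcal Z'$ of [M]. The state sum $\mathcal Z$ is $\mathcal Z'$ times a factor depending only on the labelled boundary triangulation. So we must prove that $Z(T)=Z(T')$.

## 3. Bisection preserves the sum

A *bisection* replaces a cell $\sigma$ by two cells $\sigma_1,\sigma_2$ of the same dimension and the cell $\tau=\sigma_1\cap\sigma_2$ of one dimension less. Here $\sigma=\sigma_1\cup\sigma_2$, and $\partial\tau=\tau\cap\partial\sigma$ must already be a union of cells. No other cell changes.

**Proposition 2.** *Let $K'$ be obtained from $K$ by a bisection, and let both be transversal and generic. Then $Z(K')=Z(K)$.*

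*Proof.* If $\sigma\subset\partial M$, no net and no factor in (2) changes. So let $\sigma$ be interior. Since $\sigma\cap\Sigma$ is connected or empty, we can number the halves so that

$$\sigma_1\text{ misses }\Sigma,\quad\text{or}\quad\tau\text{ meets }\Sigma.\tag{$*$}$$

**A 3-cell $B=B_1\cup_fB_2$.** Fix the state and the labels of all old coupons. Orient $f$ as a face of $B_1$. There is a vector $u\in V(\bar f)$ such that
$$\langle B_1;\alpha\rangle=(\alpha,u)\quad\text{for all }\alpha\in V(f),\qquad\langle B\rangle=\langle B_2;u\rangle,$$
where the second entry in each bracket labels the new coupon.

If $B_1$ misses $\Sigma$, take for $u$ the value of the net on the disc $\partial B_1\setminus f$. If $f$ meets $\Sigma$, choose the projections of the hemispheres of $B$ so that they send $\partial f$ onto the arc $f\cap\Sigma$. This arc cuts the planar diagram of $B$ into two halves. The diagrams of $B_1$ and $B_2$ are these halves, each closed off by one coupon. Take for $u$ the value of the first half.

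Since $u=\sum_\alpha(\alpha,u)\,\alpha^\vee$, we get the required identity
$$\langle B\rangle=\sum_\alpha\langle B_1;\alpha\rangle\langle B_2;\alpha^\vee\rangle .$$

**A face $f=f_1\cup_ef_2$.** Let $\mathcal A$ be the category whose objects label $e$. Orient $f$ so that the strand across $e$ runs from $f_2$ to $f_1$, and give this strand an arbitrary label $x\in\mathcal A$. Then $V(f_2)=\Phi(x)$ for a linear functor $\Phi\colon\mathcal A\to\mathrm{Vect}$. By $(*)$, the other legs of $f_1$ multiply to an object $y$ of $\mathcal A$. Hence
$$V(f_1)=\operatorname{Hom}(x,y),\qquad V(f)=\Phi(y).$$

On one side of the face, the coupons $\alpha\colon i\to y$ and $\beta\in\Phi(i)$ compose to $\Phi(\alpha)\beta\in V(f)$. On the other side, $\alpha^\vee$ and $\beta^\vee$ compose to the linear form $\beta^\vee\circ\Phi(\alpha^\vee)\in V(f)^*$. So $K'$ inserts at $f$ the following element of $V(f)\otimes V(f)^*=\operatorname{End}V(f)$:
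$$\sum_i\dim i\sum_{\alpha,\beta}\Phi(\alpha)\beta\otimes\bigl(\beta^\vee\circ\Phi(\alpha^\vee)\bigr)=\Phi\Bigl(\sum_i\dim i\sum_\alpha\alpha\circ\alpha^\vee\Bigr)=\mathrm{id}_{V(f)}.$$
The last step is (1). The sum for $K$ inserts $\sum\alpha_f\otimes\alpha_f^\vee$, which is also $\mathrm{id}_{V(f)}$.

**An edge $e=e_1\cup_ve_2$.** Let $\mathcal A$ be the category whose objects label $e$. Fix the labels of all other edges, and of all faces not containing $e$. The faces and 3-cells containing $e$ form one cycle $f_1,B_1,\dots,f_p,B_p$ around it. Give $e$ an arbitrary label $x\in\mathcal A$, and put
$$w(x)=\sum_{\alpha_{f_1},\dots,\alpha_{f_p}}\langle B_1\rangle\cdots\langle B_p\rangle .$$

We claim that $w$ is additive in $x$. Number and orient the faces so that, on $\partial B_s$, the strand across $e$ runs from $f_s$ to $\bar f_{s+1}$. Then $V(f_s)=\Phi_s(x)$ for a linear functor $\Phi_s$. The value $\langle B_s\rangle$ is a bilinear form on $\Phi_s(x)\times\Phi_{s+1}(x)^*$, that is, a map
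$$A_s\colon\Phi_s(x)\to\Phi_{s+1}(x).$$
This map is natural in $x$, because a morphism placed on the strand can be absorbed into the coupon at either end. Now $w(x)$ is the ordinary trace of $A_p\cdots A_1$ on $\Phi_1(x)$. By naturality, this operator is block diagonal for any decomposition of $x$ into simple objects. Hence
$$w(x)=\sum_k[x:k]\,w(k),$$
where $[x:k]$ is the multiplicity of $k$ in $x$.

The vertex $v$ misses $\Sigma$, so $e_1$ does too by $(*)$. Direct $e_1$ and $e_2$ like $e$, with labels $i\in\mathcal C_v$ and $j\in\mathcal A$. On every $B_s$ their two strands are parallel and fuse to one, labelled by the product $ij$. (If $i$ acts from the right, write the products below in the opposite order.) Since $[ij:k]=[i^*k:j]$ and $\dim(i^*k)=\dim i\,\dim k$,
$$\sum_{i,j}\dim i\,\dim j\;w(ij)=\sum_kw(k)\sum_i\dim i\,\dim(i^*k)=\dim\mathcal C_v\sum_k\dim k\;w(k).$$
The weight of the new vertex cancels the factor $\dim\mathcal C_v$. ∎

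## 4. Bisections suffice

This section involves only $M$ and $\Sigma$. A *convex model* of a decomposition is a map $\lambda\colon M\to\mathbb R^n$ that sends each cell homeomorphically onto a convex polytope.

**Lemma 3.** *Let $S$ be a subdivision of $K$, and let $\lambda$ be a convex model of both. Then sequences of bisections lead from $K$ and from $S$ to the same decomposition.*

*Proof.* Given a hyperplane $H$, consider the cells whose images have points strictly on both sides of $H$. Cut them along $\lambda^{-1}(H)$, in order of increasing dimension. Each cut is a bisection, and $\lambda$ remains a convex model.

Choose finitely many hyperplanes such that each $\lambda(\tau)$, $\tau\in S$, is an intersection of closed half-spaces bounded by them. Partition $\mathbb R^n$ into *sign classes*, according to whether a point lies above, on or below each hyperplane. Each $\lambda(\tau)$ is a union of sign classes. Removing the boundary cells, so is the image of each open cell $\mathring\tau$.

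Cut $K$ and $S$ by all these hyperplanes. The resulting open cells are the nonempty sets $\mathring\sigma\cap\lambda^{-1}(A)$ and $\mathring\tau\cap\lambda^{-1}(A)$ respectively, with $\sigma\in K$, $\tau\in S$ and $A$ a sign class. If a set of the first kind meets one of the second, then $\mathring\tau\subset\mathring\sigma$ and $A\subset\lambda(\mathring\tau)$. Since $\lambda$ is injective on $\sigma$, the two sets are equal. ∎

Let $\hat M$ be obtained by cutting $M$ along $\Sigma$ and inserting $\Sigma\times[-1,1]$. Place the defects on $\Sigma\times0$, which we again call $\Sigma$.

For a transversal triangulation $T$, stretch each simplex $\sigma$ by inserting $(\sigma\cap\Sigma)\times[-1,1]$ into it. This gives a transversal triangulation $\tilde T$ of $\hat M$. It has the same oriented combinatorics and the same defect polygons as $T$, and hence the same state sum. If $T$ and $T'$ coincide on $\partial M$, then $\tilde T$ and $\tilde T'$ coincide on $\partial\hat M$.

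**Proposition 4.** *For transversal triangulations $T,T'$, there are transversal decompositions $\tilde T=K_0,K_1,\dots,K_r=\tilde T'$ of $\hat M$ in which consecutive terms differ by a bisection or its inverse.*

*Proof.* **Cutting.** Let $L$ be obtained from $T$ by splitting the simplices along $\Sigma$. It has a convex model $\lambda$. To construct one, send the vertices of $T$ to affinely independent points. In each affine simplex corresponding to one that meets $\Sigma$, cut along the hyperplane through the midpoints of the crossed edges. The convex cells so obtained have the same incidences as the cells of $L$. Define $\lambda$ on the cells in order of increasing dimension, extending homeomorphisms from their boundaries by coning.

Define $L'$ and $\lambda'$ in the same way from $T'$. As everything is PL, there is a triangulation $S$ that subdivides $L$ and $L'$, and on whose simplices $\lambda$ and $\lambda'$ are affine [RS, Ch. 2]. Applying Lemma 3 twice gives sequences of bisections
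$$L\longrightarrow\bullet\longleftarrow S\longrightarrow\bullet\longleftarrow L'.\tag{3}$$
In every decomposition $K$ occurring here, $\Sigma$ is a union of cells.

**Thickening.** For such a $K$, define a decomposition $\hat K$ of $\hat M$. Replace each cell $\sigma\subset\Sigma$ by the three cells
$$\sigma\times\{-1\},\qquad\sigma\times\{1\},\qquad\sigma\times[-1,1],$$
and keep the other cells. The cells meeting $\Sigma\times0$ are the prisms, so $\hat K$ is transversal.

A bisection of a cell not contained in $\Sigma$ gives one bisection of $\hat K$. A bisection of a cell in $\Sigma$ gives three: first of the two ends of the prism, then of the prism itself. At every stage the cells meeting $\Sigma\times0$ are prisms. So (3) gives a chain of transversal decompositions from $\hat L$ to $\hat L'$.

Finally, cut the cells of $\tilde T$ along $\Sigma\times\{1\}$ in order of increasing dimension, and then along $\Sigma\times\{-1\}$. These bisections preserve transversality and lead to $\hat L$. Likewise $\tilde T'$ leads to $\hat L'$. ∎

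## 5. Proof of the theorem

Take the chain $K_0,\dots,K_r$ of Proposition 4. It remains to make it generic.

The edges and faces of $K_s$ cut out a finite graph $X_s$ on $\Sigma$. Let $X$ be the union of these graphs, with all their vertices among its vertices. We move $\Gamma$ into general position with respect to $X$. In doing so we keep, up to isotopy, the diagram that $\Gamma$ draws in each polygon of $X_0$ and of $X_r$. So the two state sums do not change.

By (G1), $\Gamma$ meets $X_0\cup X_r$ in finitely many points. Let $q$ be one in the interior of $\Sigma$. In a small disc about $q$, both $X$ and $\Gamma$ are unions of radii, and $\Gamma$ consists of two. Replace these two radii by an arc of the boundary circle. If $q\in X_0$, this arc crosses $X_0$ exactly once, because the two radii of $X_0$ separate those of $\Gamma$. The same holds for $X_r$.

After these detours, $\Gamma$ is in general position with respect to $X$ wherever it meets an interior edge of $X_0$ or $X_r$. Put the rest of $\Gamma$ in general position by an isotopy of $\Sigma$ supported away from those edges. Choose this isotopy so that it also gathers the ends of $\Gamma$ in each boundary triangle into a short arc containing no vertex of $X$. Now every $K_s$ satisfies (G1).

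Next draw the dual graph $N$ of the common boundary triangulation, with small coupons containing those arcs. Draw it in general position with respect to the boundary edges of all the $K_s$. Its strands along $\partial\Sigma$ already cross these edges transversally, since each $K_s$ is transversal. Now every $K_s$ satisfies (G2).

By Proposition 2,
$$Z(T)=Z(K_0)=Z(K_1)=\dots=Z(K_r)=Z(T').\qquad∎$$

**Remark.** The polygon identities of [M], Theorem 1 of its introduction, also follow. Rotation invariance is planar isotopy in $\mathbf{Tr}$. Gluing two sides and inserting a spherical diagram are the two cases of the 3-cell computation in §3. Gluing around a vertex is (1) with $y=F(m)$. The 2-gon identity is (1) with $y=x\rhd n$, followed by $\sum_n\dim n\;\theta(\phi\rhd\mathrm{id}_n)=\operatorname{tr}(\phi)\sum_n(\dim n)^2$, and likewise for $\lhd$.

## References

- [BK] B. Balsam, A. Kirillov Jr., *Turaev–Viro invariants as an extended TQFT*, arXiv:1004.1533.
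- [BMS] J. W. Barrett, C. Meusburger, G. Schaumann, *Gray categories with duals and their diagrams*, arXiv:1211.0529.
- [BW] J. W. Barrett, B. W. Westbury, *Invariants of piecewise-linear 3-manifolds*, Trans. Amer. Math. Soc. 348 (1996).
- [CM] N. Carqueville, L. Müller, *Orbifold completion of 3-categories*, arXiv:2307.06485.
- [ENO] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).
- [FS] J. Farnsteiner, C. Schweigert, *The evaluation of graphs on surfaces for state-sum models with defects*, SIGMA 20 (2024), 102.
- [K] A. Kirillov Jr., *On piecewise linear cell decompositions*, Algebr. Geom. Topol. 12 (2012); arXiv:1009.4227.
- [M] C. Meusburger, *State sum models with defects based on spherical fusion categories*, Adv. Math. 429 (2023), 109177; arXiv:2205.06874.
- [O] R. Oeckl, *Discrete Gauge Theory: From Lattices to TQFT*, Imperial College Press, 2005.
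- [RS] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
- [S1] G. Schaumann, *Traces on module categories over fusion categories*, J. Algebra 379 (2013).
- [S2] G. Schaumann, *Pivotal tricategories and a categorification of inner-product modules*, Algebr. Represent. Theory 18 (2015).
- [TV] V. G. Turaev, O. Ya. Viro, *State sum invariants of 3-manifolds and quantum 6j-symbols*, Topology 31 (1992).
- [TVi] V. Turaev, A. Virelizier, *Monoidal Categories and Topological Field Theory*, Birkhäuser, 2017.
- [W] K. Walker, *A universal state sum*, arXiv:2104.02101.
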